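\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\os}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}

\title{Quarter-plane lattice paths with interacting boundaries: which Kreweras generating functions are algebraic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreweras and reverse Kreweras walks can be given weights $a,b,c$ for their visits to the two axes and the origin. For walks starting at the origin, Beaton, Owczarek and Xu proved that the reverse model is algebraic and that the Kreweras series $Q(x,y;t)$ is D-finite. Bostan, Kauers and Verron showed that $Q(x,y;t)$ is transcendental when $a\neq b$, but found experimentally that $Q(1,1;t)$ appears to be algebraic.

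We solve both models for every starting point. Each generating function is an algebraic function plus one explicit elliptic integral. For all positive weights we determine exactly when it is algebraic in $t$, for every starting point, every endpoint and every complex specialisation of $x$ and $y$. In particular, $Q(x,y;t)$ is algebraic in $t$ if and only if $a=b$ or $x=y$. We give $Q(x,x;t)$ in closed form, which proves the predicted algebraicity of $Q(1,1;t)$.

\medskip
\noindent\textbf{Keywords:} lattice paths; boundary interactions; kernel method; algebraic functions; D-finite functions; elliptic integrals
\end{abstract}

\section{Introduction}

Walks confined to a quadrant arise in enumeration, queueing theory and polymer physics. A basic question about any such model is whether its generating function is algebraic, D-finite or neither. For small steps the answer is governed by a group attached to the step set and by a signed sum over an orbit of that group~\cite{BMM,DEPR}. The Kreweras and reverse Kreweras models are two of the few algebraic examples.

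Models of polymer adsorption add weights for contacts with the boundary~\cite{TOR}. Beaton, Owczarek and Rechnitzer~\cite{BOR} studied such weights for the models with a finite group, and Bonnet~\cite{Bonnet} classified the models of genus zero. Beaton, Owczarek and Xu~\cite{BOX} treated the two Kreweras models with weight $a$ on the $x$-axis, $b$ on the $y$-axis and $c$ at the origin. For walks starting at the origin, they proved that the reverse Kreweras series is algebraic and that the Kreweras series $Q(x,y)$ is D-finite.

Bostan, Kauers and Verron~\cite{BKV} then proved by computer algebra that, for rational weights with $c\neq0$, the series $Q(x,y)$ is algebraic in $x,y,t$ only when $a=b$. This does not settle the nature of its specialisations. Indeed they guessed, modulo a prime, an equation of degree $24$ for $Q(1,1)$, the series of walks with a free endpoint. They left its algebraicity unproved, and they also asked whether $Q(x,y)$ is D-finite when $c=0$.

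We answer both questions as part of a classification that allows any starting point, any endpoint and any specialisation. The transcendental part of each series is the integral of a product of two orbit sums. One depends only on how the walk starts, and the other only on how it ends.

Several of our tools are known. The function $W$ below occurs in the solutions of the unweighted model by Bousquet-M\'elou~\cite{BM} and by Bernardi, Bousquet-M\'elou and Raschel~\cite{BBMR}. The latter paper also relates orbit sums to decoupling, and studies which starting points decouple without interactions. Solving a kernel equation by a conformal map and a Cauchy integral is the approach of~\cite{FIM,Raschel}. Our transcendence proofs use a theorem of Andr\'e~\cite{Andre}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. We solve the functional equation in Section~\ref{sec:solution} and prove the transcendence statements in Section~\ref{sec:trans}. Section~\ref{sec:discussion} records what remains open.

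\section{The model}\label{sec:model}

\subsection{Definitions and notation}

A Kreweras walk stays in $\mathbb{N}^2$ and takes steps in $\{\mathrm{NE,W,S}\}$. The origin has weight $c$, the other vertices of the $x$-axis have weight $a$, the other vertices of the $y$-axis have weight $b$, and all remaining vertices have weight $1$. Unless stated otherwise, $a,b,c$ are non-zero complex numbers. Reflection in the diagonal exchanges $a$ and $b$.

Throughout, $p=(i,j)$ and $q=(k,l)$ are vertices and $0$ is the origin. Let $G(p,q)$ be the sum, over Kreweras walks from $p$ to $q$, of $t^{\text{length}}$ times the product of the weights of all vertices visited, including the first. The same series counts reverse Kreweras walks from $q$ to $p$. Thus
\[
Q_p(x,y)=\sum_q G(p,q)x^ky^l,\qquad Q^{\rev}_q(x,y)=\sum_p G(p,q)x^iy^j
\]
count the walks of the two models from a given starting point. The Kreweras series of~\cite{BOX,BKV} is $Q(x,y)=Q_0(x,y)/c=\sum Q_{k,l}x^ky^l$.

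A \emph{profile} is a function $\mu:\mathbb{N}^2\to\C$ whose generating function $\hat\mu(x,y)=\sum\mu(p)x^iy^j$ is rational, with a denominator of the form $d_1(x)d_2(y)$. Examples are the indicator $\one_p$ of a vertex and the \emph{geometric} profile $(i,j)\mapsto x_0^iy_0^j$. We put $Q_\mu=\sum_p\mu(p)Q_p$. For two profiles, at least one of which has finite support, we put
\[
Z(\mu,\nu)=\sum_{p,q}\mu(p)G(p,q)\nu(q)\in\C[[t]].
\]
This covers $G(p,q)$ and all specialisations of $Q_p$ and $Q_q^{\rev}$.

We write $\A$ for the field of algebraic functions of $t$, and set
\[
s=\frac1t,\quad \alpha=1-\frac1a,\quad \beta=1-\frac1b,\quad \kappa=1-\alpha-\beta-\frac1c,\quad f(v)=\alpha-tv,\quad g(u)=\beta-tu.
\]
Note that $\alpha,\beta\neq1$, and that $\alpha,\beta<1$ when the weights are positive.

\subsection{The general functional equation}

The kernel is $K(x,y)=1-t(xy+1/x+1/y)$. Dividing the coefficient of $x^ky^l$ in $Q_\mu$ by the weight of $(k,l)$ and removing the last step gives, as in~\cite[Theorem 1]{BOX},
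\begin{equation}\label{eq:func}
K(x,y)Q_\mu(x,y)=\hat\mu(x,y)+f(1/y)Q_\mu(x,0)+g(1/x)Q_\mu(0,y)+\kappa Q_\mu(0,0).
\end{equation}

\subsection{The symmetry group}

In the variables $u=1/x$, $v=1/y$, $w=xy$, the kernel vanishes on the curve
\[
E:\qquad u+v+w=s,\qquad uvw=1.
\]
The group of the walk is $S_3$, permuting $u,v,w$. Put
\[
J=uv+vw+wu,\qquad V=(u-v)(v-w)(w-u),\qquad I(r)=r(s-r)+1/r .
\]
Then $u,v,w$ are the roots of $X^3-sX^2+JX-1$, and on $E$ we have
\[
J=I(u)=I(v)=I(w),\qquad V^2=\Delta(J):=-4J^3+s^2J^2+18sJ-4s^3-27.
\]
The symmetric functions on $E$ are the rational functions of $J$. For example,
\[
P_\alpha=f(u)f(v)f(w)=\alpha^3-\alpha^2+\alpha t^2J-t^3,
\]
which equals $\alpha t^2(J-I(\alpha s))$ if $\alpha\neq0$. We define $P_\beta$ in the same way. The \emph{full-orbit sum} of a rational function $h(u,v)$ is antisymmetric, so we may write it as
\begin{equation}\label{eq:orbit}
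h(u,v)+h(v,w)+h(w,u)-h(v,u)-h(w,v)-h(u,w)=V\os{h},
\end{equation}
where $\os h$ is a rational function of $J$. To a pair of profiles we attach
\begin{equation}\label{eq:h}
h_\mu=\frac{\hat\mu(1/u,1/v)+\kappa Q_\mu(0,0)}{g(u)f(v)},\qquad h^*_\nu=\hat\nu(u,v)\,g(u)f(v),\qquad
\Omega(\mu,\nu)=\os{h_\mu}\os{h^*_\nu}\,V\,\dd J .
\end{equation}
We write $h_p$ and $h_q^*$ for indicator profiles, and $h^*_{x,y}$ when $\nu(k,l)=x^ky^l$.

For small $t>0$, the cubic $\Delta$ has one root $e\sim s^2/4$ and two roots $e_\pm\sim\pm2\sqrt s$. We let $\gamma$ be an anticlockwise Jordan curve in the $J$-plane that surrounds $e_\pm$ but not $e$, and avoids the poles of the integrand. On it we take the branch of $V$ with $V\sim sJ$ when $|J|$ has order $s$. Moving $\gamma$ across a pole changes our integrals only by algebraic functions.

\section{Main results}\label{sec:main}

The first result extends the D-finiteness theorem of~\cite{BOX} to all starting points, and allows differentiation in the weights.

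\begin{theorem}\label{thm:dfinite}
The series $\sum_{p,q}G(p,q)\,x_0^iy_0^jx^ky^l$ is D-finite in the eight variables $t$, $x_0$, $y_0$, $x$, $y$, $a$, $b$, $c$. Hence $Q_p(x,y)$, $Q^{\rev}_q(x,y)$ and $Q(x,y)$ are D-finite for all starting points and all complex weights, including $c=0$.
\end{theorem}

Our main theorem says exactly which of these series are algebraic.

\begin{theorem}\label{thm:class}
Let $a,b,c>0$, let $p=(i,j)$ and $q=(k,l)$ be vertices, and let $x,y\in\C$. As series in $t$:
\begin{enumerate}
\item[(i)] $Q_p(x,y)$ is algebraic if and only if $x=y$, or $a=b$ and $i=j$;
\item[(ii)] $Q^{\rev}_q(x,y)$ is algebraic if and only if $q=0$, or $a=b$ and $k=l$, or $a=b$ and $x=y$;
\item[(iii)] $G(p,q)$ is algebraic if and only if $q=0$, or $a=b$ and $i=j$, or $a=b$ and $k=l$.
\end{enumerate}
\end{theorem}

So when $a\neq b$, the origin is the only starting point from which the reverse Kreweras model is algebraic. On the other hand, Kreweras walks with a free endpoint are algebraic from every starting point. For the series $Q$ of~\cite{BOX,BKV}, part (i) does not need positivity.

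\begin{theorem}\label{thm:origin}
For all $a,b,c\in\C^*$ and $x,y\in\C$, the series $Q(x,y)$ is algebraic in $t$ if and only if $a=b$ or $x=y$. The series $Q(1,1)$ has degree at most $24$ over $\mathbb{Q}(a,b,c,t)$.
\end{theorem}

The bound $24$ is the degree guessed in~\cite{BKV}, and Proposition~\ref{prop:closed} gives the series in closed form. We can also measure how far the other series are from being algebraic.

\begin{corollary}\label{cor:indep}
Let $a,b,c>0$ with $a\neq b$. The field generated over $\C(t)$ by all the $Q_{k,l}$ has transcendence degree $4$ if $a,b\neq1$, and $3$ otherwise. The series $Q(x,0)$, for $x\in\C^*$, are algebraically independent over this field.
\end{corollary}

Behind these statements is the following formula and criterion.

\begin{theorem}\label{thm:criterion}
Let $a,b,c\in\C^*$, and let $\mu,\nu$ be profiles, at least one of finite support. Then $Q_\mu(0,0)$ is algebraic, and
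\begin{equation}\label{eq:main}
Z(\mu,\nu)-\frac1{24\pi\ii\,t}\oint_\gamma\Omega(\mu,\nu)\ \in\ \A .
\end{equation}
If $\{a,b\}\neq\{3/2,-3\}$, then $Z(\mu,\nu)$ is algebraic if and only if $\Omega(\mu,\nu)$ is exact, that is, equal to $\dd(Y(J)V)$ for some $Y\in\A(J)$.
\end{theorem}

\section{Solving the functional equation}\label{sec:solution}

The solution has three steps.
\begin{itemize}
\item We choose a coordinate $z$ on part of $E$ in which the exchange of $u$ and $v$ is $z\mapsto-z$.
\item We express $Q_\mu(x,0)$ as a Cauchy integral in $z$.
\item We split the integrand using the symmetry group. Everything except a multiple of its full-orbit sum is then evaluated by residues.
\end{itemize}

Fix $\rho>0$ with $\sum|\mu(i,j)|(2\rho)^{i+j}<\infty$. Let $M=\max(1,|a|,|b|,|c|)$. For $|x|,|y|\le2\rho$, the walks of length $n$ from $(i,j)$ contribute at most $M^{n+1}|t|^n(2\rho)^{i+j}(4\rho^2+1/\rho)^n$ to $Q_p$. So $Q_\mu$ converges on this bidisc for small $t$.

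We work on a small interval of positive $t$, on which the finitely many algebraic functions that we meet are analytic and distinct ones never agree. By changing $\rho$ slightly and shrinking the interval, we keep all poles off our contours. We write $F\equiv F'$ if $F-F'$ is algebraic. When $x$, $y$, the weights or the parameters of a geometric profile are regarded as variables, they range over a small open set, and ``algebraic'' refers to them as well. Nothing is lost by working locally, since algebraic equations persist under analytic continuation.

\subsection{The roots of the kernel}

Let $T$ be the power series satisfying $T=t(2+T^3)$, and put
\[
W(x)=\Big(\frac1x-\frac1T\Big)\sqrt{1-T^2x}.
\]
The point $(1/T,1/T,T^2)$ lies on $E$ and has $V=0$, so $e=I(1/T)=2T+T^{-2}$. Expanding gives
\begin{equation}\label{eq:W}
W(x)^2=e-I(1/x),\qquad I(u)-I(v)=(u-v)\,s\,K(1/u,1/v).
\end{equation}

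\begin{lemma}\label{lem:coord}
For small $t>0$, the function $W$ maps the disc $|x|<2\rho$ conformally onto a domain $\mathcal D\ni\infty$ whose boundary lies within $O(t)$ of the circle $|z+1/T|=1/(2\rho)$. Put $U(z)=1/W^{-1}(z)$. For finite $z\in\mathcal D\cap(-\mathcal D)$, the values $u=U(z)$ and $v=U(-z)$ define a point of $E$, at which $J=e-z^2$.
\end{lemma}

\begin{proof}
The function $W(x)+1/T-1/x$ is holomorphic and $O(t)$ on $|x|\le3\rho$, which gives the first claim. By~\eqref{eq:W} we have $I(u)=I(v)=e-z^2$. If $z\ne0$ then $u\neq v$, so $K(1/u,1/v)=0$. The case $z=0$ follows by continuity.
\end{proof}

Let $C$ be the image of the circle $|x|=\rho$, oriented anticlockwise. As $1/T\sim s/2$ is large, $-\mathcal D$ contains $C$ and its interior. On $C$ we have $|u|=1/\rho$, $v\sim s$, $J=su+O(1)$ and $V\sim sJ$. We may therefore take for $\gamma$ the image of $C$ under $z\mapsto e-z^2$.

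\subsection{The Cauchy integral}

With $u=U(z)$ and $v=U(-z)$, define
\[
\Phi(z)=\frac{Q_\mu(1/u,0)}{g(u)}\quad\text{on }\mathcal D,\qquad \Gamma(z)=\frac{Q_\mu(0,1/v)}{f(v)}\quad\text{on }-\mathcal D .
\]
By~\eqref{eq:func} and Lemma~\ref{lem:coord},
\begin{equation}\label{eq:split}
\Phi+\Gamma+h_\mu=0\quad\text{on }\mathcal D\cap(-\mathcal D).
\end{equation}
The only possible pole of $\Phi$ is a simple one at $z_\beta=W(t/\beta)$, and the only possible pole of $\Gamma$ is a simple one at $-z_\alpha=-W(t/\alpha)$. They are absent when $\beta=0$ and $\alpha=0$ respectively. Also $\Phi(z)=-Q_\mu(0,0)/(tz)+O(z^{-2})$ at infinity.

We have $tz_\alpha\to\alpha-1/2$ and $tz_\beta\to\beta-1/2$, with $\alpha,\beta\neq1$. So $z_\beta$ and $-z_\alpha$ lie in $\mathcal D\cap(-\mathcal D)$, outside $C$. They are distinct. Indeed, equality would give $I(\alpha s)=I(\beta s)$, hence $\alpha=\beta$, and then $z_\alpha=0$, which is false because $T\neq t/\alpha$.

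Let $\mathcal C$ consist of $C$ together with, if $\beta\neq0$, a small anticlockwise circle around $z_\beta$. Then $\Phi$ is holomorphic outside $\mathcal C$ and vanishes at infinity, while $\Gamma$ is holomorphic inside $\mathcal C$. For $z_0$ outside $\mathcal C$, Cauchy's formula and~\eqref{eq:split} give
\begin{equation}\label{eq:cauchy}
\Phi(z_0)=-\frac1{2\pi\ii}\oint_{\mathcal C}\frac{h_\mu\,\dd z}{z_0-z},\qquad\text{and hence}\qquad Q_\mu(0,0)=\frac t{2\pi\ii}\oint_{\mathcal C}h_\mu\,\dd z .
\end{equation}

\subsection{Full-orbit sum}

\begin{lemma}\label{lem:residues}
Let $h$ be a rational function on $E$ with algebraic coefficients, and let $z_0=W(x)$. Then
\[
\frac1{2\pi\ii}\oint_{\mathcal C}h\,\dd z\equiv0,\qquad
-\frac1{2\pi\ii}\oint_{\mathcal C}\frac{h\,\dd z}{z_0-z}\equiv\frac1{24\pi\ii}\oint_\gamma\frac{\os hV\,\dd J}{J-I(1/x)} .
\]
\end{lemma}

\begin{proof}
The residue of an algebraic differential at an algebraic point is algebraic. So we may discard the small circle and integrate over $C$.

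The projection of $h$ onto the sign representation of $S_3$ is $V\os h/6$. Each of the other two irreducible representations is spanned by vectors fixed by $(v\,w)$ and vectors fixed by $(u\,w)$. The fixed fields of these transpositions are the rational functions of $u$ and of $v$. Hence
\[
h=h_1(u)+h_2(v)+\tfrac16V\os h
\]
with $h_1,h_2$ rational. The function $h_1(U(z))$ is meromorphic outside $C$, including at infinity, and $h_2(U(-z))$ is meromorphic inside $C$. Their contributions to both integrals are finite sums of residues, and so are algebraic.

Next, $V^2=4z^2(J-e_+)(J-e_-)$. So $V/z$ extends to a meromorphic function of $J$ outside $\gamma$, including at infinity. Since $z\,\dd z=-\dd J/2$, for any rational $F$ with algebraic coefficients we get
\begin{equation}\label{eq:genus0}
\frac1{2\pi\ii}\oint_CF(J)V\,\dd z=-\frac1{4\pi\ii}\oint_\gamma F(J)\frac Vz\,\dd J\equiv0 .
\end{equation}
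This proves the first claim. For the second, write
\[
\frac{\dd z}{z_0-z}=\frac{z_0\,\dd z-\frac12\dd J}{J-I(1/x)}
\]
and apply~\eqref{eq:genus0} to the term containing $z_0$.
\end{proof}

Put $L(x)=(1-xu)(1-xv)(1-xw)=1-sx+Jx^2-x^3$. For $x\neq0$ this equals $x^2(J-I(1/x))$. The orbit sum of $A(u)B(v)$ is the determinant with rows $(A(r),B(r),1)$ for $r=u,v,w$. Clearing denominators in this determinant gives
\begin{equation}\label{eq:det}
\Big\langle\frac1{(1-xu)(1-yv)}\Big\rangle=\frac{xy(y-x)}{L(x)L(y)} .
\end{equation}
Now $g(u)/(1-xu)=t/x+g(1/x)/(1-xu)$, and similarly for $f$. Functions of $u$ alone or $v$ alone have zero orbit sum, so
\begin{equation}\label{eq:hxy}
\os{h^*_{x,y}}=\frac{(y-x)(\beta x-t)(\alpha y-t)}{L(x)L(y)} .
\end{equation}

\begin{proposition}\label{prop:formula}
The series $Q_\mu(0,0)$ is algebraic. For $|x|,|y|<\rho$, as functions of $x$, $y$ and $t$,
\begin{equation}\label{eq:formula}
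Q_\mu(x,y)\equiv\frac1{24\pi\ii\,t}\oint_\gamma\os{h_\mu}\os{h^*_{x,y}}V\,\dd J .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:cauchy} and Lemma~\ref{lem:residues},
\begin{equation}\label{eq:Q00}
Q_\mu(0,0)=A_\mu+\kappa A_0Q_\mu(0,0),\qquad A_\mu=\frac t{2\pi\ii}\oint_{\mathcal C}\frac{\hat\mu(1/u,1/v)}{g(u)f(v)}\,\dd z\equiv0,
\end{equation}
where $A_0$ is the value of $A_\mu$ for $\mu=\one_0$. If $\kappa A_0=1$, then~\eqref{eq:Q00} with $\mu=\one_0$ gives $A_0=0$, which is absurd. So $Q_\mu(0,0)=A_\mu/(1-\kappa A_0)$ is algebraic.

Thus $h_\mu$ has algebraic coefficients, and Lemma~\ref{lem:residues} applies to $\Phi(W(x))$. Reflection in the diagonal changes the sign of the orbit sum. Therefore
\[
\frac{Q_\mu(x,0)}{g(1/x)}\equiv\frac1{24\pi\ii}\oint_\gamma\frac{\os{h_\mu}V\,\dd J}{J-I(1/x)},\qquad
\frac{Q_\mu(0,y)}{f(1/y)}\equiv-\frac1{24\pi\ii}\oint_\gamma\frac{\os{h_\mu}V\,\dd J}{J-I(1/y)} .
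\]
Insert these in~\eqref{eq:func}. By~\eqref{eq:W} we have $I(1/x)-I(1/y)=s(y-x)K(x,y)/(xy)$, so the kernel cancels. Comparing with~\eqref{eq:hxy} gives~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By partial fractions and linearity, we may assume that $\hat\nu(u,v)$ is a Taylor coefficient of $1/((1-xu)(1-yv))$ at some point $(x,y)=(x_1,y_1)$. Then $Z(\mu,\nu)$ is the same Taylor coefficient of $Q_\mu$. We can arrange $|x_1|,|y_1|<\rho$. Indeed, $\rho$ may be arbitrarily large if $\mu$ has finite support, and $x_1=y_1=0$ if $\nu$ has finite support.

Choose $\rho$ so that $L(x_1)L(y_1)$ does not vanish on $\gamma$. The difference of the two sides of~\eqref{eq:formula} is then analytic near $(x_1,y_1)$, and it is algebraic. Its Taylor coefficients there are thus algebraic in $t$.
\end{proof}

We shall use the standard reduction of elliptic differentials. If $F(J)$ is rational, then modulo exact differentials $F\,\dd J/V$ is a linear combination of
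\begin{equation}\label{eq:basis}
\frac{\dd J}V,\qquad\frac{J\,\dd J}V,\qquad\frac{\dd J}{(J-\xi)V},
\end{equation}
where $\xi$ runs over the poles of $F$ with $\Delta(\xi)\neq0$. To see this, subtract multiples of $\dd(J^nV)$ and $\dd((J-\xi)^{-n}V)$ to lower the degree and the orders of the poles.

\begin{proof}[Proof of Theorem~\ref{thm:dfinite}]
Apply Proposition~\ref{prop:formula} to $\mu(i,j)=x_0^iy_0^j$ with $x_0,y_0$ small, regarding all eight quantities as variables. Differentiating under the integral sign creates no finite poles other than the existing ones and the roots of $\Delta$. So every partial derivative of the series is a linear combination of $1$ and the integrals of finitely many fixed differentials~\eqref{eq:basis}. The coefficients lie in a fixed finite extension of the field of rational functions. This proves D-finiteness.

The remaining claims follow because D-finiteness is preserved by extracting coefficients, by dividing by $c$, and by specialising a variable in which all coefficients are polynomial~\cite{Lipshitz}.
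\end{proof}

\subsection{The algebraic solution on the line $x=y$}

The orbit sum~\eqref{eq:hxy} vanishes when $x=y$, so $Q_p(x,x)$ is always algebraic. We now compute it for walks from the origin. Put $\tau=T^3$, $\theta=t/T=1/(2+\tau)$ and $D=t^3+\alpha\beta(\alpha+\beta-1)$. Let
\[
R_\alpha=(2\alpha^2-\tau\theta\alpha-\tau\theta^2)\sqrt{\alpha^2-(4+\tau)\theta\alpha+4\theta^2},
\]
where the square root equals $1-\alpha$ at $t=0$, and define $R_\beta$ in the same way. In this subsection $P_\alpha$ and $P_\beta$ are evaluated at $J=I(1/x)$. Set
\begin{align*}
N(x)&=\tfrac12(1-\alpha)(1-\beta)+(\alpha+\beta-1)\,t/x-t^2x,\\
\chi(x)&=\frac{t/x-(1-\alpha)/2}{P_\alpha}+\frac{t/x-(1-\beta)/2}{P_\beta}-\frac{(\alpha-\beta)^2N(x)}{P_\alpha P_\beta},\\
\Theta&=-\frac{4\alpha\beta D}{2(\alpha+\beta)D+\beta R_\alpha+\alpha R_\beta}.
\end{align*}

\begin{proposition}\label{prop:closed}
For indeterminate $a,b,c$,
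\begin{align*}
Q(0,0)&=\frac1{1+c\,(\Theta+\alpha+\beta-1)},\\
Q(x,x)&=\frac{\Theta\,Q(0,0)}{1-t(x^2+2/x)}\left[1-\Big(\alpha-\frac tx\Big)\Big(\beta-\frac tx\Big)\left(\chi(x)+\frac{tW(x)}{2D}\Big(\frac{R_\alpha}{P_\alpha}+\frac{R_\beta}{P_\beta}\Big)\right)\right].
\end{align*}
\end{proposition}

\begin{proof}
It suffices to treat generic weights. Take $\mu=\one_0/c$, so that $h_\mu=\Lambda/(g(u)f(v))$ with $\Lambda=1/c+\kappa Q(0,0)$. By~\eqref{eq:cauchy}, $\Lambda\ne0$. On $E$ we have $N(1/u)+N(1/v)=f(w)g(w)$. Since $f-g=\alpha-\beta$, it follows that
\[
\frac1{g(u)f(v)}+\frac1{g(v)f(u)}=\frac{f(w)}{P_\alpha}+\frac{g(w)}{P_\beta}-\frac{(\alpha-\beta)^2f(w)g(w)}{P_\alpha P_\beta}=\chi(1/u)+\chi(1/v).
\]
Define on $\mathcal D$
\[
H(z)=\Phi(z)+\Gamma(-z),\qquad \Psi(z)=-H(z)/\Lambda-\chi(1/U(z)).
\]
By~\eqref{eq:split}, $\Psi$ is odd on $\mathcal D\cap(-\mathcal D)$. It therefore extends to an odd rational function. It vanishes at infinity, and since $P_\alpha=\alpha t^2(z_\alpha^2-z^2)$, it has at most simple poles, at $\pm z_\alpha$ and $\pm z_\beta$. The function $H$ is regular at $-z_\alpha$ and $-z_\beta$, so $\chi$ determines the residues.

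At $z=-z_\alpha$ we have $v=\alpha s$, $t(u+w)=1-\alpha$ and $uw=t/\alpha$, with $tu\to1-\alpha$ as $t\to0$. At this point
\[
tu-\frac{1-\alpha}2=\frac{t(u-w)}2,\qquad N=(2\alpha+\beta-1)\frac{t(u-w)}2,\qquad P_\beta=\frac{(\beta-\alpha)D}\alpha .
\]
Hence $P_\alpha\chi$ takes the value $t(u-w)\big(t^3+\alpha^2(2\alpha-1)\big)/(2D)$. This equals $tz_\alpha R_\alpha/(2D)$, because
\begin{align*}
t^3+\alpha^2(2\alpha-1)&=(\alpha-\theta)(2\alpha^2-\tau\theta\alpha-\tau\theta^2),\\
t^2(u-w)^2&=(1-\tau\theta/\alpha)\big(\alpha^2-(4+\tau)\theta\alpha+4\theta^2\big),\\
tz_\alpha&=(\alpha-\theta)\sqrt{1-\tau\theta/\alpha}.
\end{align*}
The same holds for $\beta$, since $\chi$ is symmetric in $\alpha$ and $\beta$. Thus
\[
\Psi(z)=\frac{tz}{2D}\Big(\frac{R_\alpha}{P_\alpha}+\frac{R_\beta}{P_\beta}\Big).
\]

Compare the coefficients of $-1/(tz)$ at infinity in $H=-\Lambda(\chi+\Psi)$. This gives
\[
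\frac{2Q(0,0)}\Lambda=-\frac1\alpha-\frac1\beta-\frac1{2D}\Big(\frac{R_\alpha}\alpha+\frac{R_\beta}\beta\Big),
\]
that is, $\Lambda=\Theta Q(0,0)$. With the definition of $\Lambda$, this is the first formula. The second follows from~\eqref{eq:func}, which at $y=x$ reads $K(x,x)Q(x,x)=\Lambda+f(1/x)g(1/x)H(W(x))$.
\end{proof}

The series $Q(1,1)$ thus lies in a field generated by the cubic series $T$ and three square roots. This proves the bound $3\cdot2^3=24$ in Theorem~\ref{thm:origin}.

\section{Transcendence}\label{sec:trans}

\subsection{Independence of the periods}

Let $\mathcal R$ be the set consisting of all constants $r\in\C^*$ and the non-zero elements of $\{\alpha s,\beta s\}$. The functions $I(r)$, for $r\in\mathcal R$, are distinct. By~\eqref{eq:h}, they include all finite poles of $\os{h_\mu}\os{h^*_\nu}$ that are not roots of $\Delta$.

Regard $V^2=\Delta(J)$ as an elliptic curve $E'$ over $\C(s)$, with its origin at infinity. For $r\in\mathcal R$ it contains the point $M_r=(I(r),V_r)$, where
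\[
V_r=(2r^2-sr+1/r)\sqrt{\delta_r}\neq0,\qquad\delta_r=(s-r)^2-4/r .
\]

The roots of $\Delta$ correspond to the cubics $X^3-sX^2+JX-1$ with a double root $m$, and so to the solutions of $s=2m+m^{-2}$. The root of $\Delta$ and the number $m$ determine each other rationally. Since $2m+m^{-2}$ has degree $3$ in $m$, the cubic $\Delta$ is irreducible over $\C(s)$. Its roots are distinct unless $s^3=27$, which happens exactly when $m^3\in\{1,-1/8\}$. At $s=3$ we have $\Delta=-(J-3)^2(4J+15)$. This fibre is nodal, so the $j$-invariant of $E'$ is not constant.

\begin{lemma}\label{lem:points}
Each $M_r$ has infinite order. The points $M_r$, for $r\in\mathcal R$, are linearly independent over $\mathbb Z$, except possibly for a relation between $M_{\alpha s}$ and $M_{\beta s}$ when $\{\alpha,\beta\}=\{1/3,4/3\}$.
\end{lemma}

\begin{proof}
Consider a non-trivial relation $\sum n_rM_r=0$. It is defined over a compositum of quadratic extensions of $\C(s)$. The irreducible cubic $\Delta$ has no root in this field, so $E'$ has no point of order $2$ there. The Galois group acts on $M_r$ through the character attached to $\sqrt{\delta_r}$. Projecting onto one character and dividing by a power of $2$, we may assume that all the $\delta_r$ involved have the same square class, and that some $n_r$ is odd.

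For constant $r$, the polynomial $\delta_r$ is a monic squarefree quadratic in $s$, and it determines $r$. For $r=\alpha s$, the square class is that of the squarefree quartic $s\big(\alpha(1-\alpha)^2s^3-4\big)$. So the relation involves either a single point, or the two points $M_{\alpha s},M_{\beta s}$ with $\alpha(1-\alpha)^2=\beta(1-\beta)^2$.

Specialise $s$ to a zero $s_0$ of $\delta_r$. At this value the cubic with $J=I(r)$ has roots $r,m,m$, where $r=m^{-2}$ and $s_0=2m+m^{-2}$. If the fibre is smooth, $M_r$ specialises to a point of order $2$. In the two-point case the specialisations are distinct, because $\alpha s_0\neq\beta s_0$. Specialisation at a smooth fibre is a homomorphism, so all the $n_r$ are even. This is a contradiction.

It remains to see when a smooth fibre is available. For constant $r$, the two zeros of $\delta_r$ correspond to $\pm m$, and $m^3$ and $-m^3$ cannot both lie in $\{1,-1/8\}$. For $r=\alpha s$ we have $\alpha=1/(2m^3+1)$, so the fibre is smooth unless $\alpha\in\{1/3,4/3\}$. These are the only roots of $\alpha(1-\alpha)^2=4/27$.

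Finally, $M_{\alpha s}$ is non-zero but specialises to the origin in the smooth fibre $s=0$. Specialisation at a smooth fibre is injective on torsion in characteristic zero. So $M_{\alpha s}$ has infinite order in the last two cases also.
\end{proof}

We use the following result of Andr\'e, applied to a power of an elliptic curve. Here $\zeta$ is the Weierstrass zeta function.

\begin{theorem}[{Andr\'e~\cite[Theorem 3]{Andre}}]\label{thm:andre}
Consider an elliptic curve over $\A$ with non-constant $j$-invariant. Let $\mathbb F$ be the field generated over $\A$ by its periods and quasi-periods. If $\ell_1,\dots,\ell_n$ are elliptic logarithms of $\mathbb Z$-linearly independent points defined over $\A$, then the $2n$ functions $\ell_1,\zeta(\ell_1),\dots,\ell_n,\zeta(\ell_n)$ are algebraically independent over $\mathbb F$.
\end{theorem}

Define
\[
\varpi=\oint_\gamma\frac{\dd J}V,\qquad\eta=\oint_\gamma\Big(J-\frac{s^2}{12}\Big)\frac{\dd J}V,\qquad\Pi_r=\oint_\gamma\frac{V_r\,\dd J}{(J-I(r))V}.
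\]

\begin{lemma}\label{lem:periods}
If $\{a,b\}\ne\{3/2,-3\}$, then $\varpi$, $\eta$ and the $\Pi_r$ for $r\in\mathcal R$ are algebraically independent over $\A$. For all non-zero weights, the $\Pi_r$ with $r$ constant are algebraically independent over the field generated over $\A$ by the remaining functions in this list.
\end{lemma}

\begin{proof}
Parametrise $E'$ by $J=s^2/12-\wp$ and $V=-\wp'$. Then $\varpi$ is a non-zero period and $\eta$ is the corresponding quasi-period. It is classical that these are algebraically independent over $\A$, since the monodromy group of a family with non-constant $j$-invariant is Zariski dense in $SL_2$.

Let $\ell_r$ be an elliptic logarithm of $M_r$. Integrating the identity
\[
\frac{\wp'(\ell_r)}{\wp(\ell)-\wp(\ell_r)}=\zeta(\ell-\ell_r)-\zeta(\ell+\ell_r)+2\zeta(\ell_r)
\]
along the period gives $\Pi_r=2\varpi\zeta(\ell_r)-2\eta\ell_r$, up to an integer multiple of $2\pi\ii$. The first claim now follows from Lemma~\ref{lem:points} and Theorem~\ref{thm:andre}, as $\{\alpha,\beta\}=\{1/3,4/3\}$ means $\{a,b\}=\{3/2,-3\}$.

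If $M_{\alpha s}$ and $M_{\beta s}$ are dependent, omit $M_{\beta s}$ when applying Theorem~\ref{thm:andre}. By the addition formulae, $\Pi_{\beta s}$ is algebraic over $\mathbb F(\ell_{\alpha s},\zeta(\ell_{\alpha s}))$. This gives the second claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:criterion}]
Reduce $\Omega(\mu,\nu)$ to the differentials~\eqref{eq:basis}. This writes its integral as an $\A$-linear combination of $\varpi$, $\eta$ and the $\Pi_r$. By Lemma~\ref{lem:periods}, the integral is algebraic only if all the coefficients vanish, and then $\Omega(\mu,\nu)$ is exact. Conversely, an exact differential has integral zero.
\end{proof}

The coefficient of $\Pi_r$ is the residue of $\Omega(\mu,\nu)$ at $M_r$. So we have the following test.

\begin{quote}
$(\ast)$\quad If $\os{h_\mu}\os{h^*_\nu}$ has a simple pole at $J=I(r)$, then $Z(\mu,\nu)$ is transcendental. This holds for all non-zero weights if $r$ is constant, and for all $r\in\mathcal R$ if the weights are positive.
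\end{quote}

\subsection{Walks starting at the origin}

Setting $x=t/\beta$ and $y=t/\alpha$ in~\eqref{eq:det} gives
\begin{equation}\label{eq:h0}
\os{h_0}=\big(1+\kappa G(0,0)\big)\frac{t^3(\beta-\alpha)}{P_\alpha P_\beta}.
\end{equation}
By continuity, the same evaluation of $\os{1/(g(u)f(v))}$ holds when $\alpha\beta=0$. The first factor is non-zero, because $G(0,0)=(1+\kappa G(0,0))A_0$ by~\eqref{eq:Q00}.

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
If $a=b$ or $x=y$, then $\Omega=0$ by~\eqref{eq:h0} or~\eqref{eq:hxy}. Otherwise we may assume $x\neq0$, by reflection. The product of~\eqref{eq:h0} and~\eqref{eq:hxy} then has a simple pole at $I(1/x)$, and $(\ast)$ applies. The degree bound was proved after Proposition~\ref{prop:closed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
By~\eqref{eq:hxy}, each $\os{h^*_q}$ is a polynomial in $J$, and $\os{h^*_{(2n+1,0)}}$ has degree exactly $n$. So the differentials $\Omega(\one_0,\one_q)$ span, over $\A$, the space of all $F(J)V\dd J/(P_\alpha P_\beta)$ with $F$ a polynomial.

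This space contains a differential with a simple pole at $I(\alpha s)$ and no other finite pole, provided $\alpha\ne0$. The same holds for $\beta$. It also contains $\dd J/V$ and $J\,\dd J/V$ modulo exact differentials. Indeed, $\Delta$ and $\Delta'$ are coprime, so any polynomial $F$ can be written as $F_1\Delta+Y\Delta'/2$. Then $F\,\dd J/V=(F_1-Y')V\dd J+\dd(YV)$.

Hence $1$ and the $Q_{k,l}$ have the same $\A$-span as $1,\varpi,\eta,\Pi_{\alpha s},\Pi_{\beta s}$, where $\Pi_{\alpha s}$ is omitted if $a=1$ and $\Pi_{\beta s}$ is omitted if $b=1$. Modulo this span, $Q(x,0)$ is a non-zero multiple of $\Pi_{1/x}$. Both claims follow from Lemma~\ref{lem:periods}.
\end{proof}

\subsection{Arbitrary starting points}

We now take $a,b,c>0$. For $r\in\mathcal R$, let $r_\pm$ be the other two coordinates of a point of $E$ with one coordinate equal to $r$. Thus $r_++r_-=s-r$ and $r_+r_-=1/r$. Since $V_r\neq0$, we can detect the zeros and poles of $\os h$ at $I(r)$ by evaluating~\eqref{eq:orbit} at this point.

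\begin{lemma}\label{lem:alpha}
Assume $a\neq1$.
\begin{enumerate}
\item[(1)] The function $\os{h_p}$ has a simple pole at $I(\alpha s)$, unless $a=b$ and $i=j$.
\item[(2)] For $q\neq0$, the polynomial $\os{h^*_q}$ is non-zero at $I(\alpha s)$, unless $a=b$ and $k=l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work at $(u,v,w)=(r_+,\alpha s,r_-)$. The quantities $X_\pm=tr_\pm$ are non-constant, with sum $1-\alpha\neq0$. Call $F\in\C(X)$ \emph{balanced} if $F(X_+)=F(X_-)$. This means that $F(X)=F(1-\alpha-X)$ identically. A balanced function with no finite pole other than $0$ must be a polynomial. If it is non-zero, its degree is even and its zeros are symmetric about $(1-\alpha)/2$.

(1) Each term of~\eqref{eq:orbit} has at most a simple pole at our point. Suppose first that $\alpha\neq\beta$, and put $\lambda=\kappa G(p,0)$. The singular terms are $h_p(u,v)-h_p(w,v)$. Their poles cancel only if $\big((t/\alpha)^jr^{-i}+\lambda\big)/g(r)$ takes the same value at $r_+$ and $r_-$. As $r_+r_-=t/\alpha$, this says that
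\[
\lambda=\Big(\frac t\alpha\Big)^{j-i}\,\frac{r_+^ig(r_+)-r_-^ig(r_-)}{t(r_+-r_-)} .
\]
The right side is a Laurent polynomial in $t$, by symmetry in $r_\pm$. But $G(p,0)$ has infinitely many positive coefficients. So $\kappa=0$ and the right side vanishes, which means that $X^i(\beta-X)$ is balanced. This forces $i=1$ and $\beta=1-\alpha$. Then $\kappa=-1/c\neq0$, a contradiction.

If $\alpha=\beta$, the part of $h_p$ containing $\lambda$ is symmetric and drops out. The singular terms are $h_p(u,v)-h_p(v,u)-h_p(w,v)+h_p(v,w)$. Their poles cancel only if
\[
\frac{\alpha^{-j}X^{-i}-\alpha^{-i}X^{-j}}{\alpha-X}
\]
is balanced. For $i\neq j$ this function has a pole at $0$ and no other finite pole, so it is not balanced.

(2) We have $h^*_q=s^{k+l}A(tu)B(tv)$, where $A(X)=X^k(\beta-X)$ and $B(X)=X^l(\alpha-X)$. Since $B(\alpha)=0$, the determinant for the orbit sum vanishes exactly when
\[
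F(X)=\frac{A(X)-A(\alpha)}{X^l(\alpha-X)}
\]
is balanced. If $\alpha=\beta$ then $F=X^{k-l}$, which is balanced only for $k=l$.

Let $\alpha\neq\beta$. Then $A(0)\neq A(\alpha)$. So if $l>0$, the only finite pole of $F$ is $0$, and $F$ is not balanced. If $l=0$, then $k\geq1$ and $F=X^k-(\beta-\alpha)X^{k-1}-\cdots$. Were it balanced, $k$ would be even and the sum of its zeros would be $\beta-\alpha=k(1-\alpha)/2\geq1-\alpha$. This contradicts $\beta<1$.
\end{proof}

For constant $r$ we label $r_\pm$ so that $r_+\sim s$ and $r_-\sim t/r$ as $t\to0$. Let $S_{m,n}$ be the orbit sum of $u^mv^n$ at the point $(r,r_+,r_-)$. It vanishes if two of $m,n,0$ coincide. Otherwise it has a unique dominant term as $t\to0$, in which $r_+$ has the largest of these three exponents and $r_-$ has the smallest. In particular
\begin{equation}\label{eq:dominant}
S_{m,n}\neq0\ \text{ if $m,n,0$ are distinct},\qquad S_{m,n}\sim-s^mr^n\ \text{ if }m>n>0 .
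\end{equation}

\begin{lemma}\label{lem:constant}
Let $x\in\C^*$ and $y\in\C$.
\begin{enumerate}
\item[(1)] If $\mu(i,j)=x^iy^j$, then $\os{h_\mu}$ has a simple pole at $I(x)$, unless $a=b$ and $x=y$.
\item[(2)] For $q\neq0$, the polynomial $\os{h^*_q}$ is non-zero at $I(x)$, unless $a=b$ and $k=l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work at $(u,v,w)=(x,r_+,r_-)$, so that $r_+r_-=1/x$.

(1) The only part of $h_\mu$ that can contribute a pole is $uv/\big((u-x)(v-y)g(u)f(v)\big)$. If $y\neq x$, the poles cancel only if
\[
\frac{(r-y)f(r)}r=\alpha+ty-tr-\frac{\alpha y}r
\]
takes the same value at $r_\pm$. This would mean $t=\alpha xy$, which is false.

If $y=x$, there are four singular terms, and the relevant function is
\[
\frac r{r-x}\Big(\frac1{g(x)f(r)}-\frac1{f(x)g(r)}\Big)=\frac{t(\beta-\alpha)}{f(x)g(x)}\cdot\frac r{f(r)g(r)} .
\]
For $\alpha\ne\beta$, equal values at $r_\pm$ would mean $t^2=\alpha\beta x$, which is also false.

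(2) The orbit sum of $h_q^*$ is
\[
\alpha\beta S_{k,l}-t\alpha S_{k+1,l}-t\beta S_{k,l+1}+t^2S_{k+1,l+1},
\]
and we apply~\eqref{eq:dominant}. For $k=l>0$ the sum equals $t(\beta-\alpha)S_{k+1,k}$, which is non-zero when $a\ne b$. For $k\neq l$ we may assume $k>l$, by reflection. If $\alpha l\neq0$, the sum is asymptotic to $\alpha(1-\beta)s^kx^l$. If $\alpha l=0$, its first two terms vanish. It is then asymptotic to $(\beta-1)s^{k-1}x^{l+1}$ when $k>l+1$, and to $-s^{k-1}x^{l+1}$ when $k=l+1$. None of these leading terms is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class} when $(a,b)\neq(1,1)$]
In each case listed as algebraic, one of the two orbit sums vanishes. Indeed, $\os{h^*_{x,x}}=0$ by~\eqref{eq:hxy}, and $x=0$ gives $\os{h^*_0}=0$. If $a=b$ and a profile is symmetric, the corresponding function in~\eqref{eq:h} is symmetric in $u$ and $v$, so its orbit sum is zero. Algebraicity then follows from~\eqref{eq:main}. This argument holds for all non-zero complex weights.

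Now suppose that we are not in a listed case. For (i) and (iii) we may assume $a\neq1$, by reflection. By Lemma~\ref{lem:alpha}(1), $\os{h_p}$ has a simple pole at $I(\alpha s)$. The other orbit sum is finite and non-zero there, by~\eqref{eq:hxy} in case (i) and by Lemma~\ref{lem:alpha}(2) in case (iii). So $(\ast)$ gives transcendence.

For (ii), the case $x=y=0$ is (iii) with $p=0$. Otherwise we may assume $x\neq0$, by reflection. Lemma~\ref{lem:constant} then gives a simple pole at $I(x)$, and $(\ast)$ applies again.
\end{proof}

\subsection{The special case $a=b=1$}

The arguments just given for the algebraic cases, and for (ii), apply unchanged. It remains to prove transcendence in (i) and (iii). We have $i\neq j$, and
\[
\os{h_p}=s^2\os{u^{-i-1}v^{-j-1}},\qquad\os{h^*_q}=t^2\os{u^{k+1}v^{l+1}}.
\]

In case (i) we have $x\neq y$, and we may assume $x\neq0$. Then $\os{h^*_{x,y}}$ has a simple pole at $I(1/x)$, and $\os{h_p}$ is non-zero there by~\eqref{eq:dominant}. So $(\ast)$ applies.

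In case (iii) we also have $k\neq l$. The product $F=\os{h_p}\os{h^*_q}$ is a real polynomial in $s$ and $J$. Since $uvw=1$, it is up to sign a product of two Schur polynomials in $u,v,w$. It is therefore non-zero at $u=v=w=1$, that is, at $s=J=3$.

Suppose that $FV\dd J=\dd(YV)$. Then $F\Delta=Y'\Delta+Y\Delta'/2$. A finite pole of $Y$ would give a pole on the right side, so $Y$ is a polynomial in $J$. Comparing coefficients from the top degree downwards shows that $Y\in\C[s,J]$. Hence, for every $s$, the integral of $F\sqrt\Delta$ between two roots of $\Delta$ is zero. But for real $s$ slightly larger than $3$, the cubic $\Delta$ has two distinct real roots close to $3$. Between them $\Delta>0$ and $F$ has constant sign, which is a contradiction.

So $\Omega$ is not exact, and $G(p,q)$ is transcendental by Theorem~\ref{thm:criterion}. This completes the proof of Theorem~\ref{thm:class}.\qed

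\section{Discussion}\label{sec:discussion}

\subsection{Two orbit sums}

It was observed in~\cite{BOX} that Kreweras walks with interactions have a non-zero full-orbit sum, although the series of walks returning to the origin is algebraic. Formula~\eqref{eq:main} explains this. The orbit sum computed there corresponds to the starting factor $\os{h_0}$, but the ending factor can vanish too. That factor is proportional to $y-x$. Its vanishing at $(0,0)$ gives the algebraicity of the reverse Kreweras model, and its vanishing at $(1,1)$ gives the algebraicity found experimentally in~\cite{BKV}. In the same way, every antidiagonal sum $\sum_{k+l=n}G(p,(k,l))$ is algebraic.

\subsection{Weights that are not positive}

Theorems~\ref{thm:dfinite}, \ref{thm:origin} and~\ref{thm:criterion} allow complex weights, as do all the algebraicity statements in Theorem~\ref{thm:class}. We have proved that the lists in Theorem~\ref{thm:class} are complete only for positive weights. Positivity is used in Lemma~\ref{lem:alpha} and to exclude the pair $\{a,b\}=\{3/2,-3\}$. For other non-zero weights outside this pair, Theorem~\ref{thm:criterion} reduces each individual case to a finite computation. We have not determined whether further algebraic cases occur.

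\section{Conclusion}

For both Kreweras models with interacting boundaries, every counting series considered here differs from an algebraic function by one elliptic integral. This gives D-finiteness from any starting point and, for positive weights, the full list of algebraic specialisations and fixed-endpoint series. It also gives a closed form for Kreweras walks with a free endpoint. It would be interesting to have a combinatorial explanation of why the antidiagonal sums are algebraic when, for $a\ne b$, their individual terms away from the origin are not.

\end{document}
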